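# Laplace Tails of Continuous-Time Random Walks with Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

The theory of exponential (Laplace) tails in the continuous-time random walk (CTRW) rests on independent waiting times and jumps. We remove this assumption. Our walker has finitely many internal states, and the joint law of its next waiting time and jump may depend on the entire past through a bounded factor. We prove that Laplace tails persist, and that their slope is fixed by an optimal cycle in the graph of internal states. When the memory fades exponentially and a generic gap condition holds, we obtain the propagator $P(x,t)$ with its exact prefactor. The relative error is $O[(\ln(x/t))^{2+1/\beta}/x]$, uniformly from short to long times, for compressed exponential jumps with any exponent $\beta>1$.

## I. Introduction

The Gaussian center of a diffusing packet survives short-range correlations between steps, which only change the diffusion constant. Far from the center, tracers in glasses and soft matter often show a nearly exponential decay [1,2]. It is natural to ask whether these Laplace tails are equally robust.

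Chaudhuri, Berthier and Kob described such tails with a CTRW [1]. Barkai and Burov traced them to bursts of jumps, controlled by the short-time form $\psi(\tau)\propto\tau^A$ of the waiting time probability density function (PDF) [3,4]. Pacheco-Pozo and Sokolov studied the rate functions [5]. Hamdi, Burov and Barkai gave a finite-time formula for $P(x,t)$ for analytic $\psi$ and jump PDFs $\exp(-|\alpha\xi|^\beta)$ with $1<\beta<4+2A$ [6]. Recent work treats bias, non-analytic waiting times and equilibrium initial conditions [7,8]. These saddle-point calculations all take the waiting times and jumps to be independent.

Rigorous results are available in neighboring settings. Saddle-point formulas become exact in the far tail of suitable compound Poisson sums [9]. For renewal-reward processes, exact large deviations are known when $t\to\infty$ with $x/t$ bounded [10,11]. At fixed $t$, however, the exponential tilt diverges with $x$. The difficulty is then to control the memory uniformly in the tilt.

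In the present work we obtain such control. Theorem 1 gives the Laplace tail for arbitrary bounded memory. Theorem 2 gives the propagator itself, with vanishing relative error, for fading memory. Both contain the model of Ref. [6], now for every $\beta>1$ and without analyticity.

Several ingredients have precedents. An optimal cycle governs the long-time current statistics of Markov networks at large tilt [12], and more generally the asymptotics of Perron eigenvalues [13]. Regeneration is a standard tool for Markov additive processes [14] and chains with fading memory [15,16]. Our version of it adapts the subtraction argument of Ref. [17].

## II. CTRW model with memory

Throughout, $c$ and $C$ are positive constants that depend only on the model and may change from line to line. We write $U\asymp V$ for $cV\le U\le CV$, and $\langle U;E\rangle$ for the average of $U\mathbf 1_E$.

The internal state is a vertex of a finite, strongly connected directed graph with $d$ vertices. Loops and parallel edges are allowed. Each edge $e$ carries a waiting time PDF with

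$$\psi_e(\tau)\asymp\tau^{a_e-1}\quad(0<\tau\le\tau_0),\qquad a_e>0. \tag{1}$$

Nothing is assumed at longer times, so the mean waiting time may diverge. An edge is either *silent*, meaning that its jump is zero, or it carries the jump PDF

$$f_e(\xi)\propto\exp(-|\alpha_e\xi|^\beta),\qquad\alpha_e>0,\quad\beta>1. \tag{2}$$

At least one edge is not silent.

In a step $y=(e,\tau,\xi)$ the walker waits a time $\tau$, jumps by $\xi$, and moves to the end of $e$. Given the history $h$ of all previous steps, the next step has the law

$$g(y|h)\,\psi_e(\tau)\,d\tau\,f_e(d\xi), \tag{3}$$

where $e$ runs over the edges leaving the current vertex. We use two conditions on the measurable factor $g$.

- **(B) Bounded memory:** $c\le g\le C$.
- **(F) Fading memory:** for some $0<\theta<1$, we have $|\ln g(y|h)-\ln g(y|h')|\le C\theta^k$ whenever $h$ and $h'$ end with the same $k\ge1$ steps.

The model of Ref. [6] is a single loop with $g=1$ and $a=A+1$. Semi-Markov walks have $g$ depending only on $e$. An example with infinite memory and space-time coupling is a single loop with
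$$g=1-\tfrac12e^{-\tau}\,\mathrm{sgn}(\xi)\sum_{k\ge1}2^{-k}\,\mathrm{sgn}(\xi_{-k}),$$
where $\xi_{-k}$ is the jump made $k$ steps earlier. Here a jump after a short wait tends to undo the previous ones.

Let $T_n=\sum_{k\le n}\tau_k$ and $S_n=\sum_{k\le n}\xi_k$. The position is $X_t=S_n$ for $T_n\le t<T_{n+1}$, and $P(x,t)$ is its density at $x>0$. The left tail follows by reflection. Bounds on densities hold almost everywhere, and we use a version that satisfies them everywhere.

## III. Large deviations theory

### A. The optimal cycle

Put $\beta'=\beta/(\beta-1)$, and for large $u$ define
$$\mu=u^{1/(\beta-1)},\qquad\sigma=\mu u^{-\beta'/2}.$$
Under the tilt $e^{u\xi}$, a jump is asymptotically Gaussian, with mean of order $\mu$ and width of order $\sigma$. Indeed, rescaling $\xi$ by $\mu$ and using Laplace's method gives

$$F_e(u)\equiv\int e^{u\xi}f_e(d\xi)\asymp\sigma\,e^{b_eu^{\beta'}},\qquad b_e=(\beta-1)(\beta\alpha_e)^{-\beta'}. \tag{4}$$

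In particular, $F_e(u\pm1/\mu)\asymp F_e(u)$. Silent edges have $F_e=1$ and $b_e=0$. By Eq. (1) and (B), for $s\ge1$ and every history,

$$\langle e^{-s\tau+u\xi};e\,|\,h\rangle\asymp m_e\equiv s^{-a_e}F_e(u). \tag{5}$$

For a simple directed cycle $\gamma$, let $a(\gamma)$ and $b(\gamma)$ be the sums of $a_e$ and $b_e$ along it. Let $\ell(\gamma)$ count its non-silent edges. Define

$$\Lambda_0(u)=\max_\gamma\Big[\prod_{e\in\gamma}F_e(u)\Big]^{1/a(\gamma)}, \tag{6}$$

$$\rho=\max_\gamma\frac{b(\gamma)}{a(\gamma)},\qquad\delta=\frac1\beta\max_{\gamma:\ b(\gamma)=\rho a(\gamma)}\Big[1+\frac{(2-\beta)\,\ell(\gamma)}{2a(\gamma)}\Big]. \tag{7}$$

A cycle attaining both maxima in Eq. (7) is called *optimal*. Equation (4) gives

$$\mu\Lambda_0(u)\asymp u^{\beta'\delta}\exp(\rho u^{\beta'}). \tag{8}$$

The true growth rate of the tilted walk is

$$\Lambda(u)=\inf\{s>0:H(s,u)<\infty\},\qquad H(s,u)=\sum_{n\ge0}\langle e^{-sT_n+uS_n}\rangle. \tag{9}$$

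It is convex by Hölder's inequality. We define $\Lambda^{(e)}$ in the same way, counting only paths that avoid the edge $e$ and requiring finiteness after every history.

**Lemma 1.** *Assume (B). For large $u$ we have $\Lambda\asymp\Lambda_0$, and $H(K\Lambda_0,u)\le\Lambda_0^C$ for a large constant $K$. Also, $\Lambda^{(e)}$ is at most $C$ times the maximum in Eq. (6) over the cycles avoiding $e$, taken to be $1$ if there are none.*

*Proof.* By Eq. (5), the weight of a path of $n$ edges lies between $c^n\prod m_e$ and $C^n\prod m_e$. The path decomposes into simple cycles and fewer than $d$ further edges. At $s=K\Lambda_0$, each cycle has $\prod m_e\le K^{-a(\gamma)}$, and the further edges contribute at most $\Lambda_0^C$. There are at most $C^n$ paths, so the series converges for large $K$, with the stated bound. The same count applies when $e$ is deleted.

At $s=\Lambda_0/K$, each round of the maximizing cycle has weight at least one when $K$ is large. The series then diverges. ∎

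The function $H$ also bounds the density. Reaching $x>0$ requires a last non-silent step, say step $n+1$. Given the past, its jump has density at most $C\sum_ef_e$, summed over non-silent edges. We have
$$f_e(x-S_n)\le Ce^{b_eu^{\beta'}-u(x-S_n)},\qquad\mathbf 1_{T_n\le t}\le e^{s(t-T_n)}.$$
Dropping all constraints on later steps gives, for every $s>0$,

$$P(x,t)\le\Lambda_0(u)^C\,e^{st-ux}\sum_{n\ge0}\langle e^{-sT_n+uS_n}\rangle. \tag{10}$$

If only a class of trajectories is counted on the left, the $n$th term may be restricted to first $n$ steps compatible with that class.

### B. Regeneration

The exact prefactor requires one more condition.

- **(G) Gap:** some non-silent edge $e_0$ satisfies $\limsup_{u\to\infty}\Lambda^{(e_0)}(u)/\Lambda(u)<1$.

By Lemma 1, (G) holds whenever a single cycle maximizes $b/a$. This covers every one-loop model. It also covers every graph when the exponents $a_e$ lie outside finitely many hyperplanes.

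Let $e_0$ lead from $i_0$ to $j_0$, and put $a=a_{e_0}$. The next two lemmas are proved in Appendices A and B.

**Lemma 2.** *Assume (B) and (F). Without changing the law of the walk, some steps along $e_0$ can be marked as "clean" so that the following holds.*

1. *At each visit to $i_0$, the next step is clean with a fixed probability $\varepsilon>0$, independently of the past.*
2. *A clean step has an independent waiting time and jump, with PDFs $\psi_*(\tau)=a\tau^{a-1}/\tau_0^a$ on $(0,\tau_0)$ and $f_{e_0}$.*
3. *After a clean step, the walk restarts independently from a fixed law, with average $\langle\cdot\rangle_*$.*
4. *Given the past steps and marks, any two laws of the future steps from the same vertex differ by a bounded factor.*

Let $\nu$ be the index of the first clean step, and put $V_n=\sum_{k\le n}(s\tau_k+|\xi_k|/\mu)$.

**Lemma 3.** *Assume (B), (F) and (G). There is $\eta_0\in(0,1/2)$ such that, for all large $u$ and $s=\Lambda(u)$,*

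$$\langle e^{-sT_\nu+uS_\nu}\rangle_*=1,\qquad\langle e^{-sT_\nu+uS_\nu+\eta_0V_\nu}\rangle_*\le C, \tag{11}$$

$$\sum_{n\ge0}\langle e^{-sT_n+uS_n+\eta_0V_n};\nu\ge n\rangle\le s^C. \tag{12}$$

*Equation (12) holds for both the initial law and the restart law.*

The point of Lemma 3 is that its constants do not depend on $u$. The tilted walk keeps regenerating however violent the burst of jumps becomes.

## IV. CTRW in the large $x$ limit

Write $q=x/t$ and $L=\ln q$. Our results are uniform in the domain

$$q\ge q_0,\qquad x\ge L^4, \tag{13}$$

where $q_0$ is a large constant depending on the model. This includes $x\to\infty$ at fixed $t$, the large deviation limit $t\to\infty$ at fixed $q\ge q_0$, and all intermediate limits.

**Theorem 1 (arbitrary memory).** *Under (B) alone,*

$$\ln P(x,t)=-\kappa\,x\,(L-\delta\ln L)^{1-1/\beta}+O\big(xL^{-1/\beta}\big), \tag{14}$$

$$\kappa=\rho^{-1/\beta'}=\beta\min_\gamma\left[\frac{\sum_{e\in\gamma}a_e}{(\beta-1)\sum_{e\in\gamma}\alpha_e^{-\beta'}}\right]^{1-1/\beta}, \tag{15}$$

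*where silent edges have $\alpha_e=\infty$.*

**Theorem 2 (fading memory).** *Assume (B), (F) and (G). For large $u$, the function $\Lambda$ is analytic and strictly convex, and*
$$\mathcal A(u)=\lim_{t\to\infty}e^{-t\Lambda(u)}\langle e^{uX_t}\rangle$$
*exists and is positive. With $u$ determined by $\Lambda'(u)=q$,*

$$P(x,t)=\frac{\mathcal A(u)\,e^{t\Lambda(u)-ux}}{\sqrt{2\pi t\Lambda''(u)}}\left[1+O\!\left(\frac{L^{2+1/\beta}}{x}\right)\right]. \tag{16}$$

Thus two functions defined at infinite time determine the tail at finite time. We prove Theorem 2 first, since Theorem 1 uses it.

### A. Fading memory

Put $s=\Lambda(u)$ and $N=st$. For complex arguments we write $p=s(1+\zeta)$ and $w=u+\omega/\mu$. Define
$$G(p,w)=\langle e^{-pT_\nu+wS_\nu}\rangle_*,\qquad B(p,w)=\int_0^\infty e^{-pt}\langle e^{wX_t};T_\nu>t\rangle_*\,dt.$$
Let $G_0$ be the analogue of $G$ for the initial law.

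By Lemma 3, $G(s,u)=1$. In the strip $|\mathrm{Re}\,\zeta|,|\mathrm{Re}\,\omega|\le\eta_0$, it also gives $|G|\le C$ and $|G_0|,|B|\le s^C$. For $B$, we bound the integral over $[T_n,T_{n+1})$ by the integral over $[T_n,\infty)$ and use Eq. (12).

Conversely, $G_0(s,u)\ge s^{-C}$, by following a shortest path to $i_0$ and then a clean step. The first waiting period alone gives $B(s,u)\ge c/s$.

**Renewal decomposition.** Fix an integer $r$ with $r\min(a,1)\ge2$. Consider the trajectories that complete at most $r$ clean steps by time $t$. Apply Eq. (10) at $(1-\eta_0)s$, split the sum at the clean steps, and use Lemma 3. Their contribution to $P$ is at most $s^Ce^{(1-\eta_0)N-ux}$. Likewise, their contribution to $\langle e^{uX_t}\rangle$ is at most $s^Ce^{(1-\eta_0)N}$.

Let $\Phi(t,w)$ be the contribution of all other trajectories to $\langle e^{wX_t}\rangle$. Summing over the number of clean steps gives

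$$\int_0^\infty e^{-pt}\,\Phi(t,w)\,dt=\frac{G_0\,G^r B}{1-G},\qquad\mathrm{Re}\,p>s,\quad\mathrm{Re}\,w=u. \tag{17}$$

The clean step is an independent factor of $G$. Hence, for $w=u+ik$ and $|\mathrm{Re}\,\zeta|\le\eta_0$,
$$|G(p,w)|\le G(\mathrm{Re}\,p,u)\,\chi_1\chi_2,$$
where $\chi_1$ and $\chi_2$ are the moduli of the characteristic functions of its tilted waiting time and jump. With $y=\mathrm{Im}\,\zeta$,

$$\begin{aligned}\chi_1&\le\min\{1-c\min(1,y^2),\ C|y|^{-\min(a,1)}\},\\ \chi_2&\le\min\{1-c\min(1,\sigma^2k^2),\ C/(\sigma|k|)\}.\end{aligned} \tag{18}$$

The first bound in each line holds because the tilted densities of $s\tau$ and $\xi/\sigma$ exceed $c$ on an interval of unit length. The decay of $\chi_1$ follows by splitting the integral at $s\tau=1/|y|$ and integrating by parts. The decay of $\chi_2$ follows because the tilted jump density is unimodal and at most $C/\sigma$.

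The Laplace and Fourier inversions of Eq. (17) therefore converge absolutely. The Laplace inversion holds at every $t$, since $\Phi$ is right-continuous.

**The pole.** The weight $e^{-sT_\nu+uS_\nu}$ defines a probability law, with average $\mathsf E$. In terms of $T=sT_\nu$ and $Y=S_\nu/\mu$, we have $G=\mathsf E\,e^{-\zeta T+\omega Y}$. By Eq. (11), the derivatives of $G$ in $\zeta$ and $\omega$ are uniformly bounded in a smaller strip. The clean waiting time is an independent summand of $T$, with mean and variance at least $c$.

It follows that $|1-G|\ge c|\zeta|$ for $\omega=0$ and small $\zeta$. For $\zeta$ imaginary and away from zero, Eq. (18) keeps $|G|$ below $1-c$. By uniform continuity, there are small constants $\eta,\eta_1>0$ such that
$$|1-G|\ge c\qquad\text{for }|\omega|\le\eta_1,\quad|\mathrm{Re}\,\zeta|\le\eta,\quad|\zeta|\ge\eta/2.$$
By Rouché's theorem, $1-G$ has exactly one zero $\zeta(\omega)$ in $|\zeta|<\eta/2$. It is analytic in $\omega$, and $|\partial_\zeta G|\ge c$ there.

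The identity $G(\Lambda(w),w)=1$ holds for all large real $w$, and $G$ decreases in $p$. Hence $s[1+\zeta(\omega)]$ is the analytic continuation of $\Lambda(w)$. Differentiating $G=1$ gives
$$\zeta'(0)=\frac{\mathsf EY}{\mathsf ET},\qquad\zeta''(0)=\frac{\mathsf E[Y-\zeta'(0)T]^2}{\mathsf ET}\ge c\,\zeta'(0)^2.$$
Lemma 1 and Eq. (4) give $\Lambda(u-K/\mu)\le s/2$ for a large constant $K$. Convexity then yields $\zeta'(0)\ge1/(2K)$. Therefore

$$\Lambda'(u)\asymp s\mu,\qquad\Lambda''(u)\asymp s\mu^2. \tag{19}$$

So $\Lambda'(u)=q$ has a unique large solution. At this solution, $u^{\beta'}\asymp\ln s\asymp L$ and $N\asymp xL^{-1/\beta}$.

For $|k|\le\eta_1/\mu$, we move the Bromwich contour from $\mathrm{Re}\,\zeta=\eta$ to $\mathrm{Re}\,\zeta=-\eta$. This gives

$$\Phi(t,w)=\mathcal A(w)e^{t\Lambda(w)}+O\big(s^Ce^{(1-\eta)N}\big),\qquad\mathcal A(w)=\frac{G_0B}{-\partial_pG}\bigg|_{p=\Lambda(w)}. \tag{20}$$

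Setting $k=0$ and letting $t\to\infty$ identifies $\mathcal A(u)$ with the limit in the theorem. Moreover, $\mathcal A(u)\ge s^{-C}$ and $|\mathcal A(w)|\le s^C$.

We also need the relative variation of $\mathcal A$. Each of $G_0(p,w)/G_0(s,u)$ and $B(p,w)/B(s,u)$ is an average of $e^{-\zeta T+\omega Y}$, with $T$ and $Y$ the corresponding scaled time and displacement. Under each of these two probability laws, $e^{\eta_0(T+|Y|)}$ has mean at most $s^C\le e^{CL}$. By Jensen's inequality, $e^{\eta_0(T+|Y|)/L}$ has bounded mean. Hence $\mathcal A(w)/\mathcal A(u)$ is bounded on a disc of radius $2c/L$ in $\omega$. Cauchy's estimate gives

$$\mathcal A(w)/\mathcal A(u)=1+c_1\omega+O(L^2|\omega|^2),\qquad|c_1|\le CL,\quad|\omega|\le c/L. \tag{21}$$

**Large wave numbers.** For $|k|\ge\eta_1/\mu$, Eq. (18) gives $\chi_2\le1-c/L$, because $\sigma^2/\mu^2\asymp1/L$. For a small constant $c'$, we then have $|G|\le1-c/(2L)$ on $\mathrm{Re}\,\zeta\ge-c'/L$. We move the contour to $\mathrm{Re}\,\zeta=-c'/L$ without meeting a pole. Since $\int\chi_2^r\,dk\le C/\sigma$, these wave numbers contribute at most $s^Ce^{N-ux-c'N/L}$ to $P$.

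**The Gaussian integral.** Put $\omega=iv$. Since $x=t\Lambda'(u)=N\mu\zeta'(0)$, the pole contributes

$$\frac{e^{N-ux}}{2\pi\mu}\int_{-\eta_1}^{\eta_1}\mathcal A(u+iv/\mu)\,e^{N[\zeta(iv)-iv\zeta'(0)]}\,dv. \tag{22}$$

For small $\eta_1$, the exponential inside the integral has modulus at most $e^{-cNv^2}$. The range $|v|>c/L$ thus contributes at most $s^Ce^{N-ux-cN/L^2}$. On $|v|\le c/L$, Eq. (21) shows that the integrand is
$$\mathcal A(u)\,e^{-N\zeta''(0)v^2/2}\Big[1+ic_1v-\tfrac i6N\zeta'''(0)v^3+O\big((L^2v^2+Nv^4+N^2v^6)\,e^{N\zeta''(0)v^2/4}\big)\Big].$$
The odd terms integrate to zero. What remains is the main term of Eq. (16), with relative error $O(L^2/N)=O(L^{2+1/\beta}/x)$.

All discarded terms have relative size at most $s^CN^{1/2}e^{-cN/L^2}$. In the domain (13) we have $N\ge cL^{4-1/\beta}$, so $N/L^2\gg L$ and $N/L^2\ge cN^{1/3}$. These terms are therefore $O(1/N)$. This proves Theorem 2. ∎

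Shifting each $f_e$ by a constant multiplies $F_e$ by $e^{O(u)}$ and leaves this proof unchanged. Theorem 2 thus also covers biased jumps.

### B. Arbitrary memory

By Eq. (8), any $u$ with $\mu\Lambda_0(u)\asymp q$ satisfies

$$u=\kappa(L-\delta\ln L)^{1-1/\beta}+O(L^{-1/\beta}),\qquad t\Lambda_0(u)\asymp xL^{-1/\beta}. \tag{23}$$

For the upper bound, use such a $u$ and $s=K\Lambda_0(u)$ in Eq. (10), together with Lemma 1.

For the lower bound, fix an optimal cycle $\gamma_*$. Consider the memoryless walk that chooses its outgoing edge uniformly. Give each completed step the weight $c$ on $\gamma_*$, and the weight $c\min(1,\tau)$ off $\gamma_*$. Let $\widetilde P$ be the resulting weighted density. For small $c$, condition (B) gives $P\ge c\widetilde P$, by comparing each completed step and the final unfinished wait.

The weights raise $a_e$ by one off $\gamma_*$. Thus $\gamma_*$ becomes the only maximizer of $b/a$, and (G) holds for any non-silent $e_0\in\gamma_*$. Equation (8) is unchanged.

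The proof of Theorem 2 applies with these weights inserted in all averages. Lemma 2 concerns the unweighted law, the clean step acquires only a constant factor, and Eq. (5) holds with the new exponents. We obtain
$$\ln\widetilde P=-ux+N+O(L+\ln N).$$
By Eq. (19), this $u$ satisfies $\mu\Lambda_0(u)\asymp q$. Equation (23) completes the proof of Theorem 1. ∎

The error in Eq. (14) cannot be reduced. By Eq. (16), doubling the rate of a Poisson walk changes $\ln P$ by an amount of order $xL^{-1/\beta}$, while $\kappa$ and $\delta$ stay the same.

## V. Examples for $P(x,t)$

For a semi-Markov walk, $g=g_e$. Let $M_{ij}(s,u)=\sum_{e:i\to j}g_e\hat\psi_e(s)F_e(u)$, and let $\hat W_i(s)$ be the Laplace transform of the probability of still waiting at $i$. The Laplace transform of $\langle e^{uX_t}\rangle$ is the component of $(1-M)^{-1}\hat W$ at the initial vertex. Thus $\Lambda$ is the value of $s$ at which $M$ has spectral radius one, and $\mathcal A$ is the residue there.

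### A. The renewal walk

For one loop with $\psi(\tau)=C_A\tau^A+C_{A+1}\tau^{A+1}+\cdots$, the equation $\hat\psi(\Lambda)F(u)=1$ gives
$$\Lambda=[C_AA!\,F(u)]^{1/(A+1)}+\frac{C_{A+1}}{C_A}+O(1/\Lambda),\qquad\mathcal A\to\frac1{A+1}.$$
The exponent agrees with Ref. [6]. The factor $1/(A+1)$ is lost in Appendix A of that work, where a sum over multiples of $A+1$ is replaced by a sum over all integers.

Equation (7) gives $\delta=(4+2A-\beta)/[2\beta(A+1)]$. The threshold $\beta=4+2A$, beyond which Ref. [6] leaves the problem open, only marks a change of sign of the $\ln L$ correction.

### B. Equal marginals, different slopes

Take Gaussian jumps and two types of step. The first has $a=1$ and jump variance $1$. The second has $a=3$ and jump variance $2$. Use both types equally often, in one of three ways.

| Construction | $\kappa$ |
|---|---|
| The types of the wait and of the jump are drawn independently | $1$ |
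| One type is drawn independently for each whole step | $\sqrt2$ |
| The two types alternate | $\sqrt{8/3}$ |

The three walks have the same overall waiting time and jump distributions. When the mean waiting time is finite, they also have the same diffusion constant. A renewal CTRW built from these data therefore need not predict the right slope.

### C. Switching mobility

Let the walker make standard Gaussian jumps at rate $\lambda_i$ in state $i=1,2$, with $\lambda_1>\lambda_2>0$. It leaves state $i$ silently at rate $k_i$. With $F=e^{u^2/2}$, the $2\times2$ eigenvalue problem gives
$$\Lambda=\lambda_1(F-1)-k_1+O(1/F).$$
Removing the fast loop leaves a growth rate $\sim\lambda_2F$, so (G) holds.

The amplitude tends to $1$ for a start in state 1. It is asymptotic to $k_2/[(\lambda_1-\lambda_2)F]$ for a start in state 2. Let $u^2=W_0(q^2/\lambda_1^2)$, where $W_0$ is the Lambert function. At fixed $t$ and $x\to\infty$, the two propagators are

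$$P_1\sim\frac{e^{-x(u-1/u)-(\lambda_1+k_1)t}}{\sqrt{2\pi xu}},\qquad\frac{P_2}{P_1}\sim\frac{k_2\lambda_1}{\lambda_1-\lambda_2}\,\frac uq. \tag{24}$$

### D. The gap condition cannot be dropped

Let the state move silently around the ring $1\to2\to3\to1$ at unit rate, starting from 1. Standard Gaussian jumps occur at unit rate in states 1 and 2, and never in state 3. The two loops tie, and (G) fails.

Here $\Lambda=F-2+\Delta$, where $\Delta^2(F-1+\Delta)=1$ and $\Delta>0$. Thus $\Delta\sim F^{-1/2}$, and the residue is $\mathcal A\sim\sqrt F/2$. At fixed $t$, the right side of Eq. (16) exceeds the propagator of the unit-rate Poisson walk by a factor of order $\sqrt F\to\infty$.

However, the time spent in states 1 and 2 is at most $t$. Conditioning on it shows that $P$ is at most $e^t$ times that Poisson propagator. Equation (16) is therefore false for this walk, although Theorem 1 still applies.

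## VI. Discussion

Laplace tails do not require the renewal property. Bounded memory of any range leaves both $\kappa$ and the logarithmic correction $\delta$ unchanged. Both are set by the cycle that best trades short waiting times against long jumps, however rarely that cycle is normally used. When the memory fades and (G) holds, the remaining details enter only through $\Lambda$ and $\mathcal A$. Equation (16) then describes the finite-time tail and the large deviation regime at large $q$ together.

Our results are asymptotic, and we have not estimated $q_0$. They also require $g$ to be bounded, which excludes, for example, autoregressive jump lengths. Extending the theory to such unbounded correlations remains open.

## Appendix A: Construction of the clean steps

For each vertex $i$, fix a history ending at $i$. Let $\mathbb P_i$ be the law of the sequence $\mathbf y$ of future steps after it. For $\varphi>0$, let $[\varphi]$ be the least constant such that
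$$|\ln\varphi(\mathbf y)-\ln\varphi(\mathbf y')|\le[\varphi]\,\theta^k$$
whenever $\mathbf y$ and $\mathbf y'$ share their first $k\ge0$ steps.

After any other history ending at $i$, the future has law $\varphi\mathbb P_i$, where $\varphi$ is the infinite product of the ratios of the factors $g$. The $n$th ratio depends only on the first $n$ future steps. By (B) and (F), its logarithm is $O(\theta^{n-1})$. Hence $[\varphi]\le J_0$ for a constant $J_0$. In particular, $\mathbb P_i$ conditioned on a first step $y$ ending at $j$ is $\varphi_y\mathbb P_j$, with $[\varphi_y]\le J_0$.

Put $J=(J_0+1)/(1-\theta)$. Let $\mathcal C_i$ be the set of probability laws $\varphi\mathbb P_i$ with $[\varphi]\le J$. Normalization forces $e^{-J}\le\varphi\le e^J$. Conditioning such a law on its first step gives a law in $\mathcal C_j$, with constant at most $\theta J+J_0=J-1$.

Let $\mathbb Q$ be the law of a clean step followed by an independent future with law $\mathbb P_{j_0}$. Then $\mathbb Q=\chi\mathbb P_{i_0}$, where
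$$\chi(y,\mathbf y)=\chi_0(y)/\varphi_y(\mathbf y),$$
and $\chi_0$ is bounded by Eq. (1) and (B). For $z=\varphi\mathbb P_{i_0}\in\mathcal C_{i_0}$, write
$$z=\varepsilon\mathbb Q+(1-\varepsilon)\tilde z.$$
The law $\tilde z$ has density proportional to $\varphi\,(1-\varepsilon\chi/\varphi)$.

For fixed $y$, the ratio $\chi/\varphi$ is bounded, and it is either zero or has $[\chi/\varphi]\le J$. Consequently $[1-\varepsilon\chi/\varphi]\le C\varepsilon\le1$ for small $\varepsilon$. So $\tilde z$ is a probability law, and conditioning it on its first step again gives a member of $\mathcal C_j$.

We now define a Markov chain $Z_n$ whose value is the law of the future.

- At $i_0$, with probability $\varepsilon$, make a clean step and set the new law to $\mathbb P_{j_0}$. Otherwise, draw the step from $\tilde z$ and condition $\tilde z$ on it.
- At any other vertex, draw the step from $z$ and condition $z$ on it.

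By induction, the steps have the original law, and $Z_n$ stays in the classes $\mathcal C_i$. This proves Lemma 2. ∎

## Appendix B: Estimates uniform in the tilt

First take $s\in(\Lambda,2\Lambda]$. All constants below are independent of $s$ and $u$.

For $z\in\mathcal C_i$, let $H(z)$ be the series in Eq. (9) averaged under $z$, and put $H_i=H(\mathbb P_i)$. Then $H(z)\asymp H_i$ and
$$H(z)=1+\langle e^{-s\tau_1+u\xi_1}H(Z_1)\rangle_z.$$
By strong connectivity, all these quantities are finite together.

The weights $e^{-s\tau_1+u\xi_1}H(Z_1)/H(z)$ therefore define a Markov chain $\mathsf R$, killed with probability $1/H(z)$. It takes the edge $e:i\to j$ with probability $\asymp m_eH_j/H_i$. In particular, $m_eH_j/H_i\le C$. We need three consequences.

1. We have $H_j/H_i\le s^C$ for all $i,j$, since $m_e\ge s^{-C}$ and the graph is strongly connected.
2. The $\mathsf R$-average of $e^{V_1/2}$ is at most $C$. Indeed, replacing $(s,u)$ by $(s/2,u\pm1/(2\mu))$ changes $m_e$ by a bounded factor.
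3. Given that $\mathsf R$ takes $e_0$, the step is clean with probability at least $c$. Indeed, both events have probability $\asymp m_{e_0}H_{j_0}/H_{i_0}$.

We next show that $\mathsf R$ cannot avoid $e_0$ for long. Let $U_n(s)$ be the $\mathbb P_i$-average of $e^{-sT_n+uS_n}$ over $n$-step paths that return to $i$ and avoid $e_0$. Comparability of the future laws gives
$$U_{n+n'}\ge c\,U_nU_{n'}.$$
By (G), there is a constant $\varepsilon_0>0$ such that $\sum_nU_n(s_-)<\infty$ at $s_-=(1-\varepsilon_0)s$. Iterating the last inequality then forces $U_n(s_-)\le1/c$ for every $n$.

A closed path decomposes entirely into cycles. The count in Lemma 1 therefore gives $U_n(Ks)\le2^{-n}$ for a large constant $K$. Hölder's inequality between $s_-$ and $Ks$ yields
$$U_n(s)\le Ce^{-cn}.$$

Along a closed path, the factors $H$ cancel up to a constant. So the $\mathsf R$-probability of a closed $n$-step path avoiding $e_0$ is at most $Ce^{-cn}$. Every $n$-step path contains a closed piece of length at least $n/d-1$. Summing over the position of that piece, the probability of surviving $n$ steps without using $e_0$ is at most $Cn^2e^{-cn/d}$.

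This is below $1/2$ for some fixed $n_0$. By item 3, in each block of $n_0$ steps the chain is killed or makes a clean step with probability at least $c$. Hence
$$\mathsf R(\text{alive after }n\text{ steps},\ \nu\ge n)\le Ce^{-cn}.$$

By item 2, the $\mathsf R$-average of $e^{V_n/2}$ is at most $C^n$. Hölder's inequality now gives, for small $\eta_0$,
$$\sum_{n\ge0}\Big\langle e^{-sT_n+uS_n+\eta_0V_n}\,\frac{H(Z_n)}{H(z)};\ \nu\ge n\Big\rangle_z\le C.$$
With item 1, this gives Eq. (12). For $z=\mathbb P_{j_0}$ and $n=\nu$, the ratio $H(Z_n)/H(z)$ equals one, which gives the bound in Eq. (11). Fatou's lemma extends both bounds to $s=\Lambda$.

Finally, splitting the series at the clean steps gives
$$H_{j_0}=\Big[\sum_{n\ge0}\langle e^{-sT_n+uS_n};\nu>n\rangle_*\Big]\sum_{j\ge0}G(s,u)^j.$$
By the bounds just proved, the bracket and $G$ are finite and continuous for $s$ near $\Lambda$. Since $H_{j_0}$ is finite for $s>\Lambda$ and infinite for $s<\Lambda$, we must have $G(\Lambda,u)=1$. This proves Lemma 3. ∎
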